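\documentclass[reqno]{amsart}
\usepackage{mathtools,amsmath,amssymb,mathrsfs}
\usepackage[hmargin=1.3in,vmargin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\mfh}{\mathfrak H}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\hI}{h_{\mathrm I}}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
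\newtheorem{remark}[theorem]{Remark}

\title[A real-time derivation of the classical KMS condition]{A Real-Time Derivation of the Classical KMS Condition for One-Dimensional Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kubo--Martin--Schwinger (KMS) condition expresses thermal equilibrium as an identity between correlation functions. Ammari, Farhat, Petrat and Rout recently proved that, in the mean-field limit, every Wigner measure of the Gibbs states of a one-dimensional defocusing Bose gas satisfies the classical KMS condition for the nonlinear Schr\"odinger energy. We give a short, self-contained proof under the same assumptions. It rests on an elementary inequality which, for any non-negative interaction, recovers the interacting Gibbs state from the free one and the real-time dynamics. No moment bounds for the interacting state, compactness arguments or quantum entropy inequalities are needed. The proof also identifies the Wigner measure as the nonlinear Gibbs measure.
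\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Kubo--Martin--Schwinger (KMS) condition describes equilibrium in terms of the dynamics. For a quantum state $\omega$ and a time evolution $\alpha_t$, it reads
\[
\omega\bigl(A\,\alpha_{\ii\beta}(B)\bigr)=\omega(BA),
\]
and its basic solutions are the Gibbs states at inverse temperature $\beta$. Its classical counterpart, due to Gallavotti and Verboven \cite{GV75}, asks that a probability measure $\nu$ on a phase space with Hamiltonian $h$ satisfy
\[
\int\{F,G\}\,\dd\nu=\beta\int G\,\{F,h\}\,\dd\nu .
\]
One expects semiclassical limits of quantum equilibrium states to obey this second identity. Ammari, Farhat, Petrat and Rout \cite{AFPR26} confirmed this for Bose gases on the circle and in a superharmonic trap on the line.

\begin{theorem*}
Under Assumptions~\ref{ass:T} and~\ref{ass:V}, each Wigner measure of the Gibbs states \eqref{eq:omega} satisfies the classical $\beta$-KMS condition of Definition~\ref{def:KMS}.
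\end{theorem*}

We give a simpler proof, in which the dynamics is estimated only at real times. Let $H_\eps$ and $H_{\eps,0}$ be the interacting and free Hamiltonians, and let $\hI$ be the classical interaction energy. In the mean-field scaling, the classical field moves on times of order $1/\eps$. On times of order one, a coherent state $\xi_\eps(u)$ therefore only acquires a phase:
\begin{equation}\label{eq:idea}
\e^{\ii tH_\eps}\e^{-\ii tH_{\eps,0}}\,\xi_\eps(u)\approx \e^{\ii t\hI(u)}\,\xi_\eps(u).
\end{equation}
The free Gibbs state is a Gaussian mixture of coherent states. If we could put $t=\ii\beta$ in \eqref{eq:idea}, the interacting state would be the same mixture weighted by $\e^{-\beta\hI}$, and the KMS condition would be an integration by parts. Our main observation is that the inequality $H_\eps\geq H_{\eps,0}$ is enough to justify this passage to imaginary time, uniformly in $\eps$.

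\medskip
\paragraph{\bf Outline of the paper:}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} contains the precise result and compares the method with earlier ones. The passage from real to imaginary time is proved for general Hamiltonians in Section~\ref{sec:abstract}. In Section~\ref{sec:derivation} we deduce the theorem from it and from two propositions, which are proved in Section~\ref{sec:analysis}.

\section{One-dimensional Bose gases}\label{sec:model}

The model and the assumptions are those of \cite{AFPR26}. We fix $\beta>0$ and take $\eps\in(0,1)$. Constants $C$ never depend on $\eps$.

\subsection{One-particle setting}
Let $\Lambda$ be $\T=\R/2\pi\mathbb Z$ or $\R$, and let $\mfh=L^2(\Lambda)$, with scalar product antilinear in the first argument. The space of test functions is $\mathscr D=\mathscr C^\infty_{\rm c}(\Lambda)$.

\begin{assumption}[One-particle Hamiltonian]\label{ass:T}
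On $\T$ we take $T=-\Delta+1$. On $\R$ we take $T=-\Delta+|x|^\sigma$ with $\sigma>2$.
\end{assumption}

\begin{assumption}[Interaction potential]\label{ass:V}
The function $V:\Lambda\to[0,\infty)$ is measurable and even, and $\sup_{a}\int_a^{a+1}V(x)^2\,\dd x<\infty$. In other words, $V\in L^2(\T)$ or $V\in L^2_{\rm unif}(\R)$.
\end{assumption}

In both cases $\mathscr D\subset\Dom(T)$, and $\mfh$ has an orthonormal basis $(e_j)_{j\geq1}$ with $Te_j=\lambda_je_j$ and $\lambda_j>0$. Define an integrable weight $w$ by
\[
w=1\quad\text{on }\T,\qquad w(x)=\min\{1,|x|^{-\sigma/2}\}\quad\text{on }\R,
\]
and let $X$ be the weighted $L^4$ space with norm $\|u\|_X^4=\int_\Lambda|u|^4w^{-1}\,\dd x$.

\begin{lemma}[Weighted bounds]\label{lem:weight}
For $\psi\in\Dom(T^{1/2})$, $x\in\Lambda$ and $u_1,\dots,u_4\in X$,
\begin{gather}
|\psi(x)|^2\leq Cw(x)\|T^{1/2}\psi\|^2,\qquad
\sum_{j\geq1}\frac{|e_j(x)|^2}{\lambda_j}\leq Cw(x),\label{eq:pointwise}\\
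\int_{\Lambda^2}\bigl(1+V(x-y)^2\bigr)\,|u_1u_2|(x)\,|u_3u_4|(y)\,\dd x\,\dd y\leq C\prod_{i=1}^4\|u_i\|_X.\label{eq:quartic}
\end{gather}
In particular, $\sum_j\lambda_j^{-1}<\infty$, and $\Dom(T^{1/2})\subset X\subset\mfh$ with continuous inclusions.
\end{lemma}

\begin{proof}
On $\T$, the first bound is the Sobolev inequality. On $\R$, for $x\geq1$,
\[
|\psi(x)|^2\leq x^{-\sigma/2}\int_x^\infty2y^{\sigma/2}|\psi|\,|\psi'|\,\dd y\leq x^{-\sigma/2}\|T^{1/2}\psi\|^2 .
\]
The case $x\leq-1$ is symmetric, and $|\psi(x)|\leq|\psi(1)|+\sqrt2\|\psi'\|$ for $|x|\leq1$. For the second bound, apply the first to $\psi=\sum_{j\leq J}\lambda_j^{-1}\overline{e_j(x)}e_j$. Both $\psi(x)$ and $\|T^{1/2}\psi\|^2$ then equal $\sum_{j\leq J}\lambda_j^{-1}|e_j(x)|^2$.

Next, $(1+V^2)*w$ is bounded. This is clear on $\T$, and on $\R$ it follows from $\sum_{n\in\mathbb Z}\sup_{[n,n+1]}w<\infty$. Put $a=|u_1u_2|$ and $b=|u_3u_4|$, and write
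\[
a(x)b(y)=a(x)\sqrt{w(y)/w(x)}\cdot b(y)\sqrt{w(x)/w(y)}.
\]
By Cauchy--Schwarz, the left side of \eqref{eq:quartic} is at most $C(\int a^2/w)^{1/2}(\int b^2/w)^{1/2}$. A second application of Cauchy--Schwarz gives \eqref{eq:quartic}.
\end{proof}

\subsection{Quantum Gibbs states}
Let $\mathcal F=\bigoplus_{n\geq0}L^2_{\rm sym}(\Lambda^n)$ be the bosonic Fock space. Its rescaled annihilation and creation operators obey $[a_\eps(f),a_\eps^*(g)]=\eps\langle f,g\rangle$. On the $n$-particle sector, set
\[
H_{\eps,0}=\eps\sum_{i=1}^nT_i,\qquad I_\eps=\frac{\eps^2}2\sum_{i\neq j}V(x_i-x_j).
\]
The Hamiltonian $H_\eps$ is the form sum of these two non-negative operators. Thus $H_\eps\geq H_{\eps,0}$ as forms, and $H_\eps$ extends the operator $H_{\eps,0}+I_\eps$ defined on $\Dom(H_{\eps,0})\cap\Dom(I_\eps)$. By the min--max principle and Lemma~\ref{lem:weight},
\[
Z_\eps:=\Tr\e^{-\beta H_\eps}\leq Z_{\eps,0}:=\Tr\e^{-\beta H_{\eps,0}}=\prod_{j\geq1}\bigl(1-\e^{-\beta\eps\lambda_j}\bigr)^{-1}<\infty .
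\]
The quantum $\beta$-KMS state of the gas is the Gibbs state
\begin{equation}\label{eq:omega}
\omega_{\beta,\eps}(A):=Z_\eps^{-1}\Tr\bigl(A\e^{-\beta H_\eps}\bigr),\qquad A\in\mathscr B(\mathcal F).
\end{equation}

\subsection{Classical energy and Gibbs measure}
The nonlinear Schr\"odinger energy is
\[
h(u)=\langle u,Tu\rangle+\hI(u),\qquad \hI(u)=\frac12\int_{\Lambda^2}V(x-y)|u(x)|^2|u(y)|^2\,\dd x\,\dd y\geq0 .
\]
Since $V\leq1+V^2$, the bound \eqref{eq:quartic} shows that $\hI$ is a continuous quartic form on $X$, and
\begin{equation}\label{eq:lip}
|\hI(u)-\hI(v)|\leq C\bigl(\|u\|_X+\|v\|_X\bigr)^3\|u-v\|_X .
\end{equation}
Let $(\gamma_j)$ be independent standard complex Gaussian variables on a probability space $\Omega$, with $\E|\gamma_j|^2=1$. We use the random fields
\[
\phi=\sum_{j\geq1}\frac{\gamma_je_j}{\sqrt{\beta\lambda_j}},\qquad
\phi_\eps=\sum_{j\geq1}\Bigl(\frac{\eps}{\e^{\beta\eps\lambda_j}-1}\Bigr)^{1/2}\gamma_je_j,\qquad
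\phi_{\eps,s}=\e^{-\ii s\eps T}\phi_\eps\quad(s\in\R).
\]

\begin{lemma}[Gaussian fields]\label{lem:gauss}
These fields belong to $L^4(\Omega;X)$, with norms bounded uniformly in $\eps$ and $s$. For each $s$, we have $\E\|\phi_{\eps,s}-\phi\|_X^4\to0$ as $\eps\to0$. Moreover, $\phi_\eps\in\Dom(T)$ almost surely.
\end{lemma}

\begin{proof}
A finite sum $\sum_jb_j\gamma_je_j(x)$ is a complex Gaussian variable, so
\[
\E\Bigl\|\sum_jb_j\gamma_je_j\Bigr\|_X^4=2\int_\Lambda\Bigl(\sum_j|b_j|^2|e_j(x)|^2\Bigr)^2\frac{\dd x}{w(x)} .
\]
Suppose that $|b_j|^2\leq4/(\beta\lambda_j)$. By \eqref{eq:pointwise}, the integrand is at most $Cw\in L^1$. By dominated convergence, first in $j$ and then in $x$, the right side tends to zero whenever $b_j\to0$ for each $j$. Applied to the tails, this shows that the infinite series converges in $L^4(\Omega;X)$ and satisfies the same formula. The coefficients of $\phi_{\eps,s}$ are bounded in modulus by those of $\phi$ and converge to them, which proves the first two claims. Finally, $\E\|T\phi_\eps\|^2$ is finite because $\lambda^3/(\e^{\beta\eps\lambda}-1)$ is bounded in $\lambda>0$ and $\sum_j\lambda_j^{-1}<\infty$.
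\end{proof}

In particular $\hI(\phi)<\infty$ almost surely. The Gibbs measure $\mu_\beta$ on $\mfh$ is defined by
\[
\int_\mfh G\,\dd\mu_\beta=\frac1z\,\E\bigl[G(\phi)\e^{-\beta\hI(\phi)}\bigr],\qquad z:=\E\,\e^{-\beta\hI(\phi)}>0 .
\]

\subsection{Classical KMS condition}
Write $F_f(u)=\e^{\sqrt2\,\ii\Real\langle f,u\rangle}$, and let $\partial_k$ be the real directional derivative along $k\in\mfh$. The Poisson bracket of two real functions is $\{F,G\}=\Imag\langle\nabla F,\nabla G\rangle$, with gradients taken for $\Real\langle\cdot,\cdot\rangle$. It is extended bilinearly to complex functions. Since $\Imag\langle g,v\rangle=\Real\langle\ii g,v\rangle$,
\begin{equation}\label{eq:bracket}
\{F_g,G\}=\sqrt2\,\ii\,F_g\,\partial_{\ii g}G .
\end{equation}
For $G=h$ and $k\in\Dom(T)$, the derivative is understood as
\[
\partial_kh(u)=2\Real\langle Tk,u\rangle+\partial_k\hI(u),\qquad
\partial_k\hI(u)=2\Real\int_\Lambda(V*|u|^2)\,\overline k\,u\,\dd x .
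\]
This makes sense for every $u\in\mfh$, because $|k|^2\leq Cw$ and $V^2*w$ is bounded.

\begin{definition}[Classical KMS condition]\label{def:KMS}
We call a Borel probability measure $\nu$ on $\mfh$ a solution of the classical $\beta$-KMS condition when
\begin{equation}\label{eq:KMS}
\int_\mfh\{F_g,F_f\}\,\dd\nu=\beta\int_\mfh F_f\,\{F_g,h\}\,\dd\nu\qquad\text{for all }f,g\in\mathscr D .
\end{equation}
\end{definition}

\section{Main result}\label{sec:main}

\subsection{Wigner measures}
The Weyl operators are $W_\eps(f)=\exp\bigl(\ii(a_\eps(f)+a_\eps^*(f))/\sqrt2\bigr)$. The following notion goes back, in infinite dimensions, to \cite{AN08}.

\begin{definition}[Wigner measure]
A Borel probability measure $\nu$ on $\mfh$ is a Wigner measure of $(\omega_{\beta,\eps})$ if, along some sequence $\eps_n\to0$, we have $\omega_{\beta,\eps_n}(W_{\eps_n}(f))\to\int F_f\,\dd\nu$ for all $f\in\mfh$.
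\end{definition}

\subsection{Main statement}

\begin{theorem}[Quantum-to-classical limit]\label{thm:main}
Suppose that Assumptions~\ref{ass:T} and~\ref{ass:V} hold. Then the family $(\omega_{\beta,\eps})_{\eps\in(0,1)}$ has exactly one Wigner measure, namely $\mu_\beta$, and this measure satisfies the classical $\beta$-KMS condition. Identity \eqref{eq:KMS} holds in fact for all $f\in\mfh$ and $g\in\Dom(T)$.
\end{theorem}

\subsection{Background and previous results}
The KMS property of the Wigner measures is the main theorem of \cite{AFPR26}, which follows the finite-graph result of \cite{AR21}. That proof takes the limit in the quantum KMS identity. It needs an imaginary-time expansion with spectral cutoffs, uniform number and fractional-energy bounds for the interacting state, Wick calculus, and an approximation of cubic symbols by compact ones. None of these steps occurs here. The second bound in \eqref{eq:pointwise} also appears in \cite[Appendix~A]{AFPR26}, where it comes from a cited estimate on Green functions.

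The identification of the limit is not new. Nonlinear Gibbs measures were derived from Bose gases by Lewin, Nam and Rougerie \cite{LNR15}, with de Finetti measures and relative entropy, and by Fr\"ohlich, Knowles, Schlein and Sohinger \cite{FKSS17}, with a perturbative expansion. Ammari and Sohinger \cite{AS23} showed that Gibbs measures are classical KMS states. Proposition~\ref{prop:ibp} below is a direct proof of the case we need.

The closest method is that of Liang \cite{Lia26a,Lia26b}, developed for renormalized gases on tori of dimension two and three. Its adaptation to one dimension, followed by \cite{AS23}, is the shortest earlier route to Theorem~\ref{thm:main} that we know. We share with it the representation of the free state as a mixture of coherent states, which goes back to Glauber \cite{Gla63}, and the use of the small fluctuations of the interaction in such states. On that route, the partition function is bounded above by the Golden--Thompson inequality. It is bounded below by the Gibbs variational principle and a Berezin--Lieb inequality, which is a form of the monotonicity of quantum relative entropy. Pinsker's inequality then leads from free energies to states. We replace this whole chain by Proposition~\ref{prop:abstract}, proved with the Cauchy--Schwarz and Markov inequalities, and by one Duhamel integral.

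The real-time ingredients also have precedents. Perturbed equilibrium states are obtained by continuing the cocycle $\e^{\ii tH}\e^{-\ii tH_0}$ analytically in Araki's theory \cite{Ara73}. The thermal expectation of this cocycle is the characteristic function of the work in quantum fluctuation theorems \cite{TLH07}. Holmes, Muraleedharan, Somma, Suba\c{s}\i{} and \c{S}ahino\u{g}lu \cite{HMSSS22} prepare thermal states on a quantum computer by discarding very negative values of the work and expanding its exponential in a Fourier series. Proposition~\ref{prop:abstract} follows the same idea. What matters for us is that the order relation between the Hamiltonians alone controls the discarded part. Estimate \eqref{eq:idea} is a very simple instance of Hepp's coherent-state method \cite{Hep74}. We know of no earlier derivation of the classical-field limit along these lines.

\begin{remark}
Our argument relies on the Gibbs density matrix and, unlike \cite{AFPR26}, does not follow the KMS identity through the limit. It says nothing about KMS states without a density matrix. These are also outside the scope of the main theorem of \cite{AFPR26}.
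\end{remark}

\subsection{Proof strategy}
For $M>0$, let
\[
\kappa_M(t):=\frac{\e^{M(1+\ii t)}}{\pi(1+t^2)} .
\]
The Fourier transform of the Cauchy density gives
\begin{equation}\label{eq:fourier}
\int_\R\e^{\ii tx}\kappa_M(t)\,\dd t=\e^{M-|x+M|},\qquad\text{which equals }\e^{-x}\text{ for }x\geq-M .
\end{equation}
We prove \eqref{eq:idea} on average over the Gaussian field, replace $t$ by $\beta t$, and integrate against $\kappa_M$. On the classical side this produces $\e^{-\beta\hI}$ exactly. On the quantum side it produces $\e^{-\beta H_\eps}/Z_{\eps,0}$ up to an error $M^{-1/2}$. We let $\eps\to0$ and then $M\to\infty$.

\section{From real to imaginary time in an abstract setting}\label{sec:abstract}

\begin{proposition}[Real-time approximation of a Gibbs operator]\label{prop:abstract}
Let $K_0$ and $K$ be self-adjoint operators on a separable Hilbert space, with $0\leq K_0\leq K$ as forms and $Z_0:=\Tr\e^{-K_0}<\infty$. For every $M>0$ and every operator $A$ with $\|A\|\leq1$,
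\begin{equation}\label{eq:abstract}
\Bigl|\Tr\bigl(A\e^{-K}\bigr)-\int_\R\Tr\bigl(A\,\e^{\ii tK}\e^{-\ii tK_0}\e^{-K_0}\bigr)\kappa_M(t)\,\dd t\Bigr|\leq\frac{Z_0}{\sqrt M}.
\end{equation}
\end{proposition}

\begin{proof}
By the min--max principle, $K$ has discrete spectrum and $\Tr\e^{-K}\leq Z_0$. Choose orthonormal bases with $K\Psi_m=E_m\Psi_m$ and $K_0\Psi_n^0=E_n^0\Psi_n^0$, and put
\[
x_{mn}=E_m-E_n^0,\qquad a_{mn}=\langle\Psi_n^0,A\Psi_m\rangle,\qquad c_{mn}=\langle\Psi_m,\Psi_n^0\rangle .
\]
Each row and each column of $(|c_{mn}|^2)$ has sum $1$, and those of $(|a_{mn}|^2)$ have sum at most $1$. The series
\[
\Tr\bigl(A\e^{-K}\bigr)=\sum_{m,n}\e^{-E_m}a_{mn}c_{mn},\qquad
\Tr\bigl(A\,\e^{\ii tK}\e^{-\ii tK_0}\e^{-K_0}\bigr)=\sum_{m,n}\e^{-E_n^0}\e^{\ii tx_{mn}}a_{mn}c_{mn}
\]
therefore converge absolutely. Integrate the second against $\kappa_M$. By \eqref{eq:fourier}, the factor $\e^{-E_n^0}\e^{\ii tx_{mn}}$ becomes $\e^{-E_m}$ if $x_{mn}\geq-M$, and a number in $(0,\e^{-E_m})$ otherwise. By Cauchy--Schwarz, the left side of \eqref{eq:abstract} is thus at most
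\[
\sum_{x_{mn}<-M}\e^{-E_m}|a_{mn}c_{mn}|\leq\sqrt{Z_0R},\qquad R:=\sum_{x_{mn}<-M}\e^{-E_m}|c_{mn}|^2 .
\]
It remains to show that $R\leq Z_0/M$. Since $K\geq K_0$, for each $m$ we have the absolutely convergent sum
\[
\sum_n|c_{mn}|^2x_{mn}=E_m-\|K_0^{1/2}\Psi_m\|^2\geq0 .
\]
Its negative terms are outweighed by its positive terms, so
\[
M\sum_{n:\,x_{mn}<-M}|c_{mn}|^2\leq\sum_{n:\,x_{mn}>0}|c_{mn}|^2x_{mn}\leq\sum_n|c_{mn}|^2\e^{x_{mn}} .
\]
Multiplying by $\e^{-E_m}$ and summing over $m$ gives $MR\leq\sum_{m,n}\e^{-E_n^0}|c_{mn}|^2=Z_0$.
\end{proof}

\section{Derivation of the classical KMS condition}\label{sec:derivation}

\subsection{Coherent states and the free Gibbs state}
For $u\in\mfh$, define the unit vector
\[
\xi_\eps(u)=\e^{-\|u\|^2/2\eps}\bigoplus_{n\geq0}\frac{u^{\otimes n}}{\sqrt{\eps^n\,n!}}\in\mathcal F .
\]
We use the standard identities
\begin{equation}\label{eq:coherent}
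\e^{-\ii sH_{\eps,0}}\xi_\eps(u)=\xi_\eps\bigl(\e^{-\ii s\eps T}u\bigr),\qquad
\langle\xi_\eps(u),W_\eps(f)\xi_\eps(u)\rangle=\e^{-\eps\|f\|^2/4}F_f(u).
\end{equation}
The first is read off sector by sector. The second follows by normal ordering from $a_\eps(f)\xi_\eps(u)=\langle f,u\rangle\xi_\eps(u)$.

\begin{lemma}[Free Gibbs state]\label{lem:free}
We have $Z_{\eps,0}^{-1}\e^{-\beta H_{\eps,0}}=\E\,|\xi_\eps(\phi_\eps)\rangle\langle\xi_\eps(\phi_\eps)|$.
\end{lemma}

\begin{proof}
Let $q_j=\e^{-\beta\eps\lambda_j}$ and $\alpha_j=\gamma_j\sqrt{q_j/(1-q_j)}$. In the occupation-number basis built on $(e_j)$, the vector $\xi_\eps(\phi_\eps)$ has components $\prod_j\e^{-|\alpha_j|^2/2}\alpha_j^{n_j}/\sqrt{n_j!}$. Polar coordinates give
\[
\E\bigl[\e^{-|\alpha_j|^2}\alpha_j^n\,\overline{\alpha_j}^{\,m}\bigr]=\delta_{nm}\,n!\,(1-q_j)q_j^n .
\]
By independence and bounded convergence, the mixture is diagonal with entries $\prod_j(1-q_j)q_j^{n_j}$. These are the entries of the free Gibbs state.
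\end{proof}

\subsection{Proof of the main Theorem~\ref{thm:main}}
We need two further statements, whose proofs are given in Section~\ref{sec:analysis}. Write $U_\eps(t)=\e^{\ii tH_\eps}\e^{-\ii tH_{\eps,0}}$.

\begin{proposition}[Semiclassical limit in real time]\label{prop:real}
For each $t\in\R$,
\[
\delta_\eps(t):=\E\,\bigl\|\bigl(U_\eps(t)-\e^{\ii t\hI(\phi)}\bigr)\xi_\eps(\phi_\eps)\bigr\|\longrightarrow0\qquad\text{as }\eps\to0 .
\]
\end{proposition}

\begin{proposition}[Integration by parts]\label{prop:ibp}
For $f\in\mfh$ and $k\in\Dom(T)$, the function $\partial_kh$ is $\mu_\beta$-integrable, and
\[
\int_\mfh\partial_kF_f\,\dd\mu_\beta=\beta\int_\mfh F_f\,\partial_kh\,\dd\mu_\beta .
\]
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $\|A\|\leq1$ and abbreviate $\xi=\xi_\eps(\phi_\eps)$. By Lemma~\ref{lem:free},
\[
Z_{\eps,0}^{-1}\Tr\bigl(A\,U_\eps(\beta t)\,\e^{-\beta H_{\eps,0}}\bigr)=\E\,\langle\xi,A\,U_\eps(\beta t)\xi\rangle ,
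\]
and this differs from $\E[\e^{\ii t\beta\hI(\phi)}\langle\xi,A\xi\rangle]$ by at most $\delta_\eps(\beta t)$. Integrate against $\kappa_M$. Proposition~\ref{prop:abstract} with $K=\beta H_\eps$ and $K_0=\beta H_{\eps,0}$, together with \eqref{eq:fourier} at $x=\beta\hI(\phi)\geq0$, gives
\begin{equation}\label{eq:key}
\Bigl|\frac{Z_\eps}{Z_{\eps,0}}\,\omega_{\beta,\eps}(A)-\E\bigl[\e^{-\beta\hI(\phi)}\langle\xi,A\xi\rangle\bigr]\Bigr|\leq\frac1{\sqrt M}+\int_\R\delta_\eps(\beta t)\,|\kappa_M(t)|\,\dd t .
\end{equation}
Since $\delta_\eps\leq2$, the integral tends to zero with $\eps$, by Proposition~\ref{prop:real} and dominated convergence. As $M$ is arbitrary, the left side tends to zero uniformly in $A$.

Take $A=W_\eps(f)$. By \eqref{eq:coherent} and Lemma~\ref{lem:gauss},
\[
\lim_{\eps\to0}\frac{Z_\eps}{Z_{\eps,0}}\,\omega_{\beta,\eps}\bigl(W_\eps(f)\bigr)=\E\bigl[\e^{-\beta\hI(\phi)}F_f(\phi)\bigr]=z\int_\mfh F_f\,\dd\mu_\beta .
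\]
The case $f=0$ shows that $Z_\eps/Z_{\eps,0}\to z>0$. Hence $\omega_{\beta,\eps}(W_\eps(f))\to\int F_f\,\dd\mu_\beta$ for every $f\in\mfh$. A Borel probability measure on $\mfh$ is determined by its characteristic function, so $\mu_\beta$ is the unique Wigner measure.

Finally, let $f\in\mfh$ and $g\in\Dom(T)$. Since $\partial_{\ii g}F_g=0$, formula \eqref{eq:bracket} gives
\[
\{F_g,F_f\}=\sqrt2\,\ii\,\partial_{\ii g}F_{f+g},\qquad F_f\,\{F_g,h\}=\sqrt2\,\ii\,F_{f+g}\,\partial_{\ii g}h .
\]
Thus \eqref{eq:KMS} for $\mu_\beta$ is Proposition~\ref{prop:ibp} applied to $F_{f+g}$ and $k=\ii g$.
\end{proof}

\section{Semiclassical analysis}\label{sec:analysis}

\subsection{The real-time limit}
Coherent states are approximate eigenvectors of the interaction.

\begin{lemma}[Fluctuations of the interaction]\label{lem:variance}
For $u,v\in X$, we have $\xi_\eps(v)\in\Dom(I_\eps)$ and
\[
\bigl\|\bigl(I_\eps-\hI(u)\bigr)\xi_\eps(v)\bigr\|\leq C\bigl(1+\|u\|_X+\|v\|_X\bigr)^3\bigl(\sqrt\eps+\|u-v\|_X\bigr).
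\]
\end{lemma}

\begin{proof}
Let $G\geq0$ be a function on $\Lambda^p$, and consider multiplication by $\eps^p\sum G(x_{i_1},\dots,x_{i_p})$, where the sum runs over distinct indices. Summing the exponential series shows that its expectation in $\xi_\eps(v)$ is $\int_{\Lambda^p}G\,|v^{\otimes p}|^2$. In particular, $I_\eps$ has expectation $\hI(v)$. In $I_\eps^2$, the two pairs of indices share zero, one or two elements. Disjoint pairs contribute $\hI(v)^2$, and the other two cases give the variance:
\begin{multline*}
\bigl\|\bigl(I_\eps-\hI(v)\bigr)\xi_\eps(v)\bigr\|^2
=\eps\int_\Lambda(V*|v|^2)^2|v|^2\,\dd x\\
+\frac{\eps^2}2\int_{\Lambda^2}V(x-y)^2|v(x)|^2|v(y)|^2\,\dd x\,\dd y .
\end{multline*}
By Cauchy--Schwarz, $(V*|v|^2)^2\leq\|v\|^2\,(V^2*|v|^2)$. By \eqref{eq:quartic}, the variance is then at most $C\eps(1+\|v\|_X)^6$. We conclude with \eqref{eq:lip}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:real}]
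Fix a realization with $\phi\in X$ and $\phi_\eps\in\Dom(T)$. Then $\phi_{\eps,s}$ stays bounded in $\Dom(T)\subset X$ as $s$ varies. The vector $\e^{-\ii sH_{\eps,0}}\xi_\eps(\phi_\eps)=\xi_\eps(\phi_{\eps,s})$ lies in $\Dom(I_\eps)$ by Lemma~\ref{lem:variance}. It also lies in $\Dom(H_{\eps,0})$, because $\|H_{\eps,0}v^{\otimes n}\|\leq\eps n\|Tv\|\,\|v\|^{n-1}$. We may therefore differentiate:
\[
\frac{\dd}{\dd s}\Bigl[\e^{-\ii s\hI(\phi)}U_\eps(s)\,\xi_\eps(\phi_\eps)\Bigr]
=\ii\,\e^{\ii s(H_\eps-\hI(\phi))}\bigl(I_\eps-\hI(\phi)\bigr)\xi_\eps(\phi_{\eps,s}).
\]
Bound the right side by Lemma~\ref{lem:variance}, integrate from $0$ to $t$, and take expectations. H\"older's inequality with exponents $4/3$ and $4$, and the uniform bound of Lemma~\ref{lem:gauss}, yield
\[
\delta_\eps(t)\leq C\int_{-|t|}^{|t|}\Bigl(\sqrt\eps+\bigl(\E\|\phi_{\eps,s}-\phi\|_X^4\bigr)^{1/4}\Bigr)\dd s .
\]
By Lemma~\ref{lem:gauss}, the integrand is uniformly bounded and tends to zero for each $s$.
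\end{proof}

\subsection{Gaussian integration by parts}

\begin{proof}[\bf Proof of Proposition~\ref{prop:ibp}]
We may assume $k\neq0$. Let $G=F_f\,\e^{-\beta\hI}$. On $X$ we have $|G|\leq1$. By \eqref{eq:quartic}, both $|\partial_kh(u)|$ and $|\partial_kG(u)|$ are at most $C_{f,k}(1+\|u\|_X)^3$, so they are integrable at $u=\phi$.

The variables $\Real\langle v,\phi\rangle$, $v\in\mfh$, are centered and jointly Gaussian, with
\[
\E\bigl[\Real\langle v,\phi\rangle\,\Real\langle v',\phi\rangle\bigr]=\frac1{2\beta}\Real\langle v,T^{-1}v'\rangle .
\]
Hence $\zeta:=\Real\langle Tk,\phi\rangle/\langle k,Tk\rangle$ has variance $(2\beta\langle k,Tk\rangle)^{-1}$ and is uncorrelated with every $\Real\langle v,\phi-\zeta k\rangle$. It is therefore independent of $\phi-\zeta k$. Conditioning on $\phi-\zeta k$ and integrating by parts in the real variable $\zeta$, we obtain
\[
\E\bigl[\partial_kG(\phi)\bigr]=2\beta\langle k,Tk\rangle\,\E\bigl[\zeta\,G(\phi)\bigr]=\beta\,\E\bigl[2\Real\langle Tk,\phi\rangle\,G(\phi)\bigr].
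\]
Insert $\partial_kG=(\partial_kF_f-\beta F_f\,\partial_k\hI)\,\e^{-\beta\hI}$ and divide by $z$.
\end{proof}

\subsection*{AI Declaration}
This paper was written by an AI system.

\end{document}
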